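\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathbf{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\title{Octopuses in the Boolean cube: a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A question about 2-level polytopes leads to the following extremal problem. Maximize $|\ff_1|\cdots|\ff_\ell|$ over families $\ff_1,\ldots,\ff_\ell\subset 2^{[n]}$ such that, for $i\ne j$, a set of $\ff_i$ and a set of $\ff_j$ never share more than $m_{ij}$ elements. Kupavskii and Noskov found the maximum up to a factor $1+O(1/n)$ and proved that the extremal families contain explicit subfamilies, which they call octopuses.

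We give a short self-contained proof of their theorem that uses only counting. The main step is to delete or to duplicate one element of the ground set. This yields a recursion for the growth rate of the maximum, and the recursion determines the normalized degree of every element in every extremal family up to $O(n^{-2})$.
\end{abstract}

\section{Introduction}

In a \emph{2-level polytope}, the vertices that are not on a given facet all lie in one hyperplane parallel to that facet. Bohn et al.~\cite{Bohn} conjectured that, for such a polytope of dimension $d$, the number of vertices times the number of facets is at most $d2^{d+1}$. Kupavskii and Weltge~\cite{KW} derived this from an inequality for vectors: if $\mathcal A$ and $\bb$ both span $\mathbb R^n$ and all scalar products between them are $0$ or $1$, then $|\mathcal A||\bb|\le (n+1)2^n$.

For $0/1$ vectors this is a statement about two families of sets with small cross-intersections, and that case goes back to Aprile, Cevallos and Faenza~\cite{ACF}. Kupavskii and Noskov~\cite{KN1,KN2} studied the problem for an arbitrary number of families. The purpose of this paper is to give a simpler proof of their main result.

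\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$. The families of all subsets of $X$, of its $k$-element subsets, and of its subsets with at most $k$ elements are $2^X$, $\binom Xk$ and $\binom X{\le k}$. For families $\ff,\GG$, a set $A$ and an element $x$, put
\begin{align*}
\ff\vee\GG&=\{F\cup G: F\in\ff,\ G\in\GG\},\\
\ff(A)&=\{F\setminus A: A\subset F\in\ff\},\\
\ff(\bar x)&=\{F\in\ff: x\notin F\}.
\end{align*}
We drop the braces around singletons. An empty $\vee$-product equals $\{\varnothing\}$, and $0^0=1$.

\begin{definition}
Let $\ell\ge2$, and let $\mm$ consist of non-negative integers $m_{ij}=m_{ji}$, one for each pair of distinct $i,j\in[\ell]$. Families $\ff_1,\ldots,\ff_\ell\subset2^{[n]}$ are \emph{$\mm$-overlapping} if $|F\cap G|\le m_{ij}$ whenever $i\neq j$, $F\in\ff_i$ and $G\in\ff_j$. We put $\sigma=\sum_{i<j}m_{ij}$.
\end{definition}

\subsection{Problem statement and results}

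\begin{problem}
Find the maximum $s^*(n,\ell,\mm)$ of $|\ff_1|\cdots|\ff_\ell|$ over $\mm$-overlapping families in $2^{[n]}$, and describe the \emph{extremal examples}, that is, the tuples attaining it.
\end{problem}

We write $s^*(n)$ when $\ell$ and $\mm$ are clear. If $\sigma=0$, the families live on disjoint sets and $s^*(n)=2^n$, so the case of interest is $\sigma>0$. For $\ell=2$, Frankl obtained the exact answer from the Harris--Kleitman inequality (see~\cite{KN1}). For general $\ell$, it was shown in~\cite{KN1} that $s^*(n)=(1+O(n^{-1/2}))M(n)$, where
\[
M(n)=2^n\prod_{i<j}\frac1{m_{ij}!}\Big(\frac{m_{ij}\,n}{\sigma}\Big)^{m_{ij}}.
\]
When all $m_{ij}$ equal $1$, the problem asks for the largest product of the numbers of monochromatic cliques in an $\ell$-coloring of the edges of $K_n$. In this form, Bal, Cutler and Pebody~\cite{BCP} gave an elementary proof of the order of magnitude.

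For an oriented graph $T_\ell=([\ell],E)$, let $In_k$ and $Out_k$ be the sets of in-neighbors and out-neighbors of $k$. Given a partition of $[n]$ into sets $A_{ij}$, $(i,j)\in E$, the \emph{octopuses} are the families
\begin{equation}\label{eq:octopus}
\hh_k=2^{\bigcup_{i\in In_k}A_{ik}}\vee\bigvee_{j\in Out_k}\binom{A_{kj}}{\le m_{kj}},\qquad k\in[\ell].
\end{equation}
The following is the main theorem of~\cite{KN2}.

\begin{theorem}[Kupavskii and Noskov]\label{thm:main}
Fix $\ell$ and $\mm$ with $\sigma>0$. Then
\begin{equation}\label{eq:asymptotics}
s^*(n,\ell,\mm)=\big(1+O(n^{-1})\big)M(n).
\end{equation}
Moreover, if $n$ is large enough, then for every extremal example $\ff_1,\ldots,\ff_\ell$ there are an oriented graph $T_\ell=([\ell],E)$ and sets $A_{ij}$, $(i,j)\in E$, such that
\begin{enumerate}
\item distinct $i,j$ are adjacent in $T_\ell$ if and only if $m_{ij}>0$;
\item the sets $A_{ij}$ partition $[n]$, and $|A_{ij}|=(1+O(n^{-1}))\,m_{ij}n/\sigma$;
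\item $\hh_k\subset\ff_k$ for every $k\in[\ell]$.
\end{enumerate}
\end{theorem}

The proof in~\cite{KN2}, which is the only one we know of, builds on the asymptotic result of~\cite{KN1}. Together the two papers use the correlation inequalities of Daykin and of Rinott and Saks, entropy, Azuma's inequality, the Kruskal--Katona theorem, and a multidimensional induction for the degrees of sets. Our proof needs none of these and quotes no outside result.

Several ingredients are due to Kupavskii and Noskov and are reproved here. The construction~\eqref{eq:octopus} and the degree inequality (Lemma~\ref{lem:degrees}) come from~\cite{KN1}. The probabilistic centers (Lemma~\ref{lem:centers} and Claim~\ref{cl:absorb}) come from~\cite[Section~4.1]{KN2}. The plan of finding the direction of tentacles by comparing leading constants, and of finishing by adding $\hh_k$ to $\ff_k$ and discarding the conflicts, is also theirs. Duplicating an element is Zykov's symmetrization~\cite{Zykov}, which is applied in~\cite{KN2} to whole tentacles. Comparing extremal values for consecutive $n$ is in the spirit of Simonovits~\cite{Sim}.

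The simplification has two main sources. One is Lemma~\ref{lem:symm}, which finds the degrees of all elements before any fine structure is known. The other is the comparison in Section~\ref{sec:final}, which works without asymptotics for the degrees of larger sets.

\subsection{Organization of the paper}

Section~\ref{sec:tools} contains three preliminary facts. Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Throughout, $n$ is sufficiently large, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\ell$ and $\mm$. In particular, they do not depend on the choice of the extremal example.

\section{Tools}\label{sec:tools}

From now on $\ff_1,\ldots,\ff_\ell$ is an extremal example.

\subsection{Maximality}

\begin{claim}\label{cl:maximal}
Each $\ff_k$ is down-closed. Every set $F\subset[n]$ outside $\ff_k$ has a subset with at most $\sigma+1$ elements that is also outside $\ff_k$.
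\end{claim}

\begin{proof}
Adding a set to a family increases the product. So $F\in\ff_k$ if and only if $|F\cap G|\le m_{kj}$ for all $j\ne k$ and $G\in\ff_j$. This condition is inherited by subsets, and a violation is witnessed by $m_{kj}+1$ elements of $F$.
\end{proof}

\subsection{The order of magnitude}

\begin{lemma}\label{lem:order}
For every $\mm$ we have $s^*(n)=O(2^nn^\sigma)$. If $\sigma>0$, then $s^*(n)\ge(1-O(n^{-1}))M(n)$.
\end{lemma}

\begin{proof}
For the lower bound, orient the pairs with $m_{ij}>0$ arbitrarily and take a partition with $|A_{ij}|=m_{ij}n/\sigma+O(1)$. Members of $\hh_i$ and $\hh_j$ are disjoint if $m_{ij}=0$. If $(i,j)\in E$, they can meet only inside $A_{ij}$, where a member of $\hh_i$ has at most $m_{ij}$ elements. So the octopuses are $\mm$-overlapping, and the product of their sizes is $2^n\prod_{(i,j)\in E}\big|\binom{A_{ij}}{\le m_{ij}}\big|=(1+O(n^{-1}))M(n)$.

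For the upper bound we use induction on $\sigma$, the case $\sigma=0$ being clear. Fix $x\in[n]$, and put $P=\prod_k|\ff_k(\bar x)|$ and $u_k=|\ff_k(x)|/|\ff_k(\bar x)|\in[0,1]$. The inequality
\[
\prod_k(1+u_k)\le2+2^\ell\sum_{i<j}u_iu_j
\]
is obvious on $\{0,1\}^\ell$. Both sides are affine in each variable, so it holds on $[0,1]^\ell$. Multiply it by $P$. The left side becomes $s^*(n)$, and $P\le s^*(n-1)$. The number $Pu_iu_j$ is the product of the sizes of $\ff_i(x)$, $\ff_j(x)$ and $\ff_k(\bar x)$, $k\ne i,j$. It is zero if $m_{ij}=0$. Otherwise these families are overlapping with $m_{ij}$ decreased by one, and $Pu_iu_j=O(2^nn^{\sigma-1})$ by induction. Thus
\[
2^{-n}s^*(n)\le2^{-(n-1)}s^*(n-1)+O(n^{\sigma-1}),
\]
and summing over $n$ gives the bound.
\end{proof}

In the rest of the paper $\sigma>0$.

\subsection{Normalized degrees}

Let $X_1,\ldots,X_\ell$ be independent random sets, with $X_k$ uniform in $\ff_k$. The \emph{normalized degree} of a set $F$ in $\ff_k$ is
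\[
d_k(F)=\PP(F\subset X_k)=|\ff_k(F)|/|\ff_k|.
\]
Note that $d_k(\varnothing)=1$, and that $d_k(x)\le1/2$ because $\ff_k$ is down-closed.

\begin{lemma}\label{lem:degrees}
For any $F_1,\ldots,F_\ell\subset[n]$,
\[
\prod_kd_k(F_k)=O\Big(n^{-\sum_{i<j}|F_i\cap F_j|}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $F_k\in\ff_k$ for all $k$, since otherwise the product is zero. The families $\ff_k(F_k)$ are then overlapping with the parameters $m_{ij}-|F_i\cap F_j|\ge0$. Apply the upper bound of Lemma~\ref{lem:order} to them, and divide by $\prod_k|\ff_k|=\Omega(2^nn^\sigma)$.
\end{proof}

\section{Sketch of the proof of Theorem~\ref{thm:main}}\label{sec:sketch}

Each element has degree close to $1/2$ in exactly one family. This splits $[n]$ into centers $C_1,\ldots,C_\ell$, the bodies of the octopuses. The part of a set of $\ff_k$ outside $C_k$ is its \emph{tentacle}. A simple count shows that the tentacles of $X_1,\ldots,X_\ell$ almost always have $\sigma$ elements in total. So an \emph{average} element has total degree about $\sigma/n$ in the families whose centers do not contain it.

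The main step passes from an average element to \emph{every} element. Deleting an element bounds $s^*(n)/s^*(n-1)$ from above, and duplicating it bounds $s^*(n+1)/s^*(n)$ from below. The two bounds force these ratios to be $2(1+\sigma/n+O(n^{-2}))$, and then they determine the degrees of the element. The partition, the oriented graph and~\eqref{eq:asymptotics} follow by counting.

Finally, suppose that some tentacles of $\hh_k$ cannot be attached to the whole of $C_k$ inside $\ff_k$. We add $\hh_k$ to $\ff_k$ and remove the conflicting sets from the other families. The relative gain exceeds the relative loss by a factor $\Omega(n)$, which contradicts extremality.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Probabilistic centers}

For every $x\in[n]$, the families $\ff_k(\bar x)$ are $\mm$-overlapping on $n-1$ elements. Hence
\begin{equation}\label{eq:delete}
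2\le\frac{s^*(n)}{s^*(n-1)}\le\prod_k\frac1{1-d_k(x)}.
\end{equation}
The first inequality holds because we can double one family by allowing its sets to contain a new element. Define the \emph{probabilistic centers} $C_k=\{x:d_k(x)\ge1/4\}$.

\begin{lemma}\label{lem:centers}
The centers partition $[n]$. For $x\in C_k$, the non-negative numbers
\[
\eps(x)=1-2d_k(x)\qquad\text{and}\qquad t(x)=\sum_{i\ne k}d_i(x)
\]
are $O(n^{-1})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:delete}, $\prod_i(1-d_i(x))\le1/2$, so $d_k(x)\ge1/(2\ell)$ for some $k$. Lemma~\ref{lem:degrees} gives $d_i(x)d_k(x)=O(n^{-1})$, and thus $d_i(x)=O(n^{-1})$, for all $i\ne k$. Substituting this back, we get $1-d_k(x)\le1/2+O(n^{-1})$.
\end{proof}

Put $\eta=\max_x\eps(x)$. For now we know that $\eta=O(n^{-1})$.

\begin{claim}\label{cl:absorb}
For every $U\subset C_k$ we have $\PP(X_k\cup U\in\ff_k)=2^{|U|}d_k(U)\ge1-2^{|U|}\eta$.
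\end{claim}

\begin{proof}
Since $\ff_k$ is down-closed, the sets $F\in\ff_k$ with $F\cup U\in\ff_k$ form the family $\ff_k(U)\vee2^U$. This gives the equality. In particular, $\PP(X_k\cup\{x\}\notin\ff_k)=\eps(x)$ for $x\in C_k$. Let $x\in C_k\setminus U$. Exactly half of the sets $F\in\ff_k$ with $U\subset F$ and $F\cup\{x\}\in\ff_k$ contain $x$, so $d_k(U\cup\{x\})\ge\frac12(d_k(U)-\eta)$. By induction on $|U|$, we obtain $d_k(U)\ge2^{-|U|}-\eta$.
\end{proof}

Consequently,
\begin{equation}\label{eq:inner}
d_k(U)=\Omega(1)\qquad\text{for all }U\subset C_k\text{ with }|U|\le\sigma+1.
\end{equation}
All such $U$ belong to $\ff_k$, and so $C_k\in\ff_k$ by Claim~\ref{cl:maximal}. It follows that $|F\cap C_j|\le m_{ij}$ for all $F\in\ff_i$ and $j\neq i$. In particular, tentacles have at most $\sigma$ elements. For $i\ne j$ put $N_{ij}=|X_i\cap C_j|$.

\begin{lemma}\label{lem:typical}
For all $i\neq j$ we have
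\begin{equation}\label{eq:exchange}
\PP(N_{ij}+N_{ji}>m_{ij})=O(\eta).
\end{equation}
Moreover, there are integers $a_{ij}\ge0$ such that $a_{ij}+a_{ji}=m_{ij}$ and $\PP(N_{ij}=a_{ij})=1-O(n^{-1})$.
\end{lemma}

\begin{proof}
Put $U=X_j\cap C_i$ and $V=X_i\cap C_j$. The set $U$ is independent of $X_i$ and has at most $\sigma$ elements. By Claim~\ref{cl:absorb}, $X_i\cup U\in\ff_i$ with probability $1-O(\eta)$, and likewise $X_j\cup V\in\ff_j$. These two sets both contain the disjoint union $U\cup V$. This proves~\eqref{eq:exchange}.

Let $N=\sum_{i\ne j}N_{ij}$. The tuple $(X_1,\ldots,X_\ell)$ is determined by the set $\bigcup_k(X_k\cap C_k)$ together with the $N$ pairs $(k,x)$ for which $x\in X_k\setminus C_k$. So only $O(2^nn^{\sigma-1})$ of the $\Omega(2^nn^\sigma)$ tuples have $N<\sigma$. Combining this with~\eqref{eq:exchange}, we see that, with probability $1-O(n^{-1})$, the equality $N_{ij}+N_{ji}=m_{ij}$ holds for all pairs.

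Fix a pair $i<j$. Choose a value $a_{ji}$ of $N_{ji}$ conditioned on which this equality still has probability $1-O(n^{-1})$, and put $a_{ij}=m_{ij}-a_{ji}$. As $N_{ij}$ and $N_{ji}$ are independent, $N_{ij}=a_{ij}$ with probability $1-O(n^{-1})$. Then $N_{ji}=a_{ji}$ with probability $1-O(n^{-1})$ as well.
\end{proof}

Since $N_{ij}\le\sigma$, the lemma gives
\begin{equation}\label{eq:average}
\sum_{x\in C_j}d_i(x)=\EE N_{ij}=a_{ij}+O(n^{-1}),\qquad\quad\sum_{x\in[n]}t(x)=\sigma+O(n^{-1}).
\end{equation}

\subsection{Symmetrization lemma}

\begin{lemma}\label{lem:symm}
For every $x\in[n]$ we have $\eps(x)=O(n^{-2})$ and $t(x)=\sigma/n+O(n^{-2})$.
\end{lemma}

\begin{proof}
Define $\gamma_n$ by $s^*(n)=2(1+\gamma_n)s^*(n-1)$, and let $x\in C_k$. Since $1-d_k(x)=(1+\eps(x))/2$, inequality~\eqref{eq:delete} and Lemma~\ref{lem:centers} give
\begin{equation}\label{eq:down}
\gamma_n\le t(x)-\eps(x)+O(n^{-2}).
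\end{equation}

Next we duplicate $x$. Let $\pi\colon[n+1]\to[n]$ send $x'=n+1$ to $x$ and fix all other elements. Put
\begin{align*}
\GG_k&=\{G\subset[n+1]:\pi(G)\in\ff_k\},\\
\GG_i&=\{G\subset[n+1]:\pi(G)\in\ff_i,\ \{x,x'\}\not\subset G\},\qquad i\ne k.
\end{align*}
If $G$ and $G'$ come from different families, then $\{x,x'\}\not\subset G\cap G'$, and so $|G\cap G'|\le|\pi(G)\cap\pi(G')|$. Hence the new families are $\mm$-overlapping. Their sizes are $|\GG_k|=(1+2d_k(x))|\ff_k|$ and $|\GG_i|=(1+d_i(x))|\ff_i|$. Therefore $s^*(n+1)\ge(2-\eps(x))(1+t(x))s^*(n)$, which gives
\begin{equation}\label{eq:up}
\gamma_{n+1}\ge t(x)-\tfrac12\eps(x)-O(n^{-2}).
\end{equation}

Subtracting~\eqref{eq:down} from twice~\eqref{eq:up} eliminates $\eps(x)$ and leaves $2\gamma_{n+1}-\gamma_n\ge t(x)-O(n^{-2})$. Average this inequality, and also~\eqref{eq:down}, over $x\in[n]$. By~\eqref{eq:average},
\[
2\gamma_{n+1}-\gamma_n\ge\frac\sigma n-O(n^{-2}),\qquad\quad\gamma_n\le\frac\sigma n+O(n^{-2}).
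\]
These bounds no longer involve the extremal example, and they hold for all large $n$. In terms of $h_n=\sigma/n-\gamma_n$ they give
\[
h_{n+1}\le\tfrac12h_n+O(n^{-2}),\qquad\quad h_n\ge-O(n^{-2}).
\]
Iterate the first bound, starting from a fixed $n_0$. Since $\sum_{r=1}^{n}2^{r-n}r^{-2}=O(n^{-2})$, we get $h_n\le O(n^{-2})$. Thus $\gamma_n=\sigma/n+O(n^{-2})$.

Now~\eqref{eq:down} and~\eqref{eq:up} read
\[
\frac\sigma n-O(n^{-2})\le t(x)-\eps(x)\le t(x)-\tfrac12\eps(x)\le\frac\sigma n+O(n^{-2}),
\]
and both assertions follow.
\end{proof}

\subsection{Localization and direction of tentacles}

For each $j$ and each $x\in C_j$, choose an index $i\ne j$ with the largest $d_i(x)$, and place $x$ in $A_{ij}$. By Lemma~\ref{lem:symm}, $d_i(x)=\Omega(n^{-1})$. For $k\ne i,j$, Lemma~\ref{lem:degrees} gives $d_i(x)d_j(x)d_k(x)=O(n^{-3})$, so $d_k(x)=O(n^{-2})$. Using Lemma~\ref{lem:symm} once more, we conclude that
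\begin{equation}\label{eq:profile}
d_i(x)=\frac\sigma n+O(n^{-2}),\qquad d_k(x)=O(n^{-2})\qquad\text{for }x\in A_{ij},\ k\ne i,j.
\end{equation}

\begin{lemma}\label{lem:direction}
Formula~\eqref{eq:asymptotics} holds. For all $i\ne j$, one of $a_{ij}$, $a_{ji}$ is zero, and $|A_{ij}|=a_{ij}n/\sigma+O(1)$. If $a_{ij}=0$, then $A_{ij}=\varnothing$.
\end{lemma}

\begin{proof}
Substituting~\eqref{eq:profile} into~\eqref{eq:average} gives $|A_{ij}|\,\sigma/n=a_{ij}+O(n^{-1})$, which is the claimed estimate for $|A_{ij}|$.

Suppose that $a_{ij}=0$, so that $N_{ji}=m_{ij}$ with probability $1-O(n^{-1})$. By independence and~\eqref{eq:exchange}, $\PP(N_{ij}\ge1)=O(\eta)$, and this is $O(n^{-2})$ by Lemma~\ref{lem:symm}. An element of $A_{ij}$ would give $\PP(N_{ij}\ge1)=\Omega(n^{-1})$. Hence $A_{ij}=\varnothing$.

By Lemma~\ref{lem:typical} and~\eqref{eq:profile}, with probability $1-O(n^{-1})$ the set $X_i\cap C_j$ is an $a_{ij}$-element subset of $A_{ij}$ for every $j\ne i$. Therefore
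\begin{equation}\label{eq:size}
|\ff_i|\le\big(1+O(n^{-1})\big)\,2^{|C_i|}\prod_{j\ne i}\binom{|A_{ij}|}{a_{ij}}.
\end{equation}
Each binomial coefficient here equals $(1+O(n^{-1}))(a_{ij}n/\sigma)^{a_{ij}}/a_{ij}!$. Multiplying over $i$, we obtain
\[
s^*(n)\le\big(1+O(n^{-1})\big)M(n)\prod_{i<j}\binom{m_{ij}}{a_{ij}}\frac{a_{ij}^{a_{ij}}\,a_{ji}^{a_{ji}}}{(a_{ij}+a_{ji})^{m_{ij}}}.
\]
By the binomial theorem, each factor of the last product is at most $1$. If $a_{ij}$ and $a_{ji}$ are both positive, their factor is at most $1-\sigma^{-\sigma}$, which contradicts the lower bound in Lemma~\ref{lem:order}. So one of them is zero. The same lower bound and the last display give~\eqref{eq:asymptotics}.
\end{proof}

Define $T_\ell$ by $E=\{(i,j):a_{ij}>0\}$. Then $a_{ij}=m_{ij}$ for $(i,j)\in E$, and Lemma~\ref{lem:direction} gives parts 1 and 2 of Theorem~\ref{thm:main}. Also, $C_k=\bigcup_{i\in In_k}A_{ik}$.

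\subsection{Proof}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only part 3 remains. Fix $k$ and put
\[
\TT=\bigvee_{j\in Out_k}\binom{A_{kj}}{\le m_{kj}},\qquad\quad\bb=\{T\in\TT:C_k\cup T\notin\ff_k\}.
\]
Since $\hh_k=2^{C_k}\vee\TT$ and $\ff_k$ is down-closed, it suffices to show that $\bb$ is empty. Suppose it is not, and let
\[
w=\sum_{T\in\bb}n^{-|T|},\qquad\text{so that}\qquad n^{-\sigma}\le w\le(1+1/n)^n<3.
\]
We replace $\ff_k$ by $\ff_k\cup\hh_k$. From each $\ff_j$, $j\ne k$, we remove the \emph{conflicting} sets, namely those that meet some member of $\hh_k$ in more than $m_{jk}$ elements. The resulting families are $\mm$-overlapping. We show that $\ff_k$ grows by a fraction $\Omega(w)$, while every other family loses a fraction $O(w/n)$.

\medskip
\emph{The gain.} Let $T\in\bb$. By Claim~\ref{cl:maximal}, some $W\subset C_k\cup T$ with $|W|\le\sigma+1$ is not in $\ff_k$. Then no set between $W\cup T$ and $C_k\cup T$ is in $\ff_k$. Hence $|\hh_k\setminus\ff_k|\ge2^{|C_k|-\sigma-1}|\bb|$.

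Put $b=\sum_{j\in Out_k}m_{kj}$. Each $T\in\bb$ lies in $\Omega(n^{b-|T|})$ members of $\TT$ of size $b$. All of these belong to $\bb$, and each has only $2^b$ subsets. So $|\bb|=\Omega(n^bw)$. By~\eqref{eq:size}, $|\ff_k|=O(2^{|C_k|}n^b)$, and therefore $|\hh_k\setminus\ff_k|=\Omega(w)\,|\ff_k|$.

\medskip
\emph{The loss for $j\notin Out_k$.} Let $G\in\ff_j$ and $H\in\hh_k$ satisfy $|G\cap H|>m_{jk}$. Then $G\cap H\notin\ff_k$, so $(G\cap H)\setminus C_k\in\bb$. Thus every conflicting set contains a member of $\bb$.

Let $T\in\bb$. It is non-empty because $C_k\in\ff_k$, so pick $y\in T$. Apply Lemma~\ref{lem:degrees} with
\[
F_j=T,\qquad F_k=\{y\},\qquad F_i=T\cap C_i\quad\text{for }i\in Out_k,
\]
and all other sets empty. The element $y$ lies in three of these sets and every other element of $T$ lies in two, so the sizes of the pairwise intersections sum to $|T|+2$. We have $d_k(y)=\Omega(n^{-1})$ by~\eqref{eq:profile} and $d_i(T\cap C_i)=\Omega(1)$ by~\eqref{eq:inner}. Hence $d_j(T)=O(n^{-|T|-1})$. Summing over $T\in\bb$, we see that $\ff_j$ loses a fraction $O(w/n)$.

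\medskip
\emph{The loss for $j\in Out_k$.} Write $m=m_{kj}$, and let $Y$ be the union of $C_k$ and the sets $A_{ki}$ with $i\in Out_k\setminus\{j\}$. A member of $\hh_k$ has at most $m$ elements outside $Y$, so every conflicting set meets $Y$. It is therefore enough to prove that $\sum_{y\in Y}d_j(y)=O(w/n)$. Note that $Y\cap C_j=\varnothing$, and that $d_j(y)=O(n^{-2})$ for all $y\in Y$ by~\eqref{eq:profile}.

Call $y\in Y$ \emph{exceptional} if $U\cup\{y\}\notin\ff_k$ for at least half of the sets $U\in\binom{A_{kj}}m$. Let $q$ be the number of exceptional elements. If one of them is in $C_k$, then the corresponding $\Omega(n^m)$ sets $U$ belong to $\bb$, and $w=\Omega(1)$. Otherwise the corresponding sets $U\cup\{y\}$ are $\Omega(qn^m)$ distinct members of $\bb$ of size $m+1$, and $w=\Omega(q/n)$. In both cases $q=O(nw)$, so the exceptional elements contribute $O(w/n)$ to the sum.

If $y$ is not exceptional, then $U\cup\{y\}\in\ff_k$ for $\Omega(n^m)$ sets $U\in\binom{A_{kj}}m$. Each of them meets $O(n^{m-1})$ others, so we can greedily select $r=\Omega(n)$ pairwise disjoint ones. A set $G\in\ff_j$ with $y\in G$ contains none of these $r$ subsets of $C_j$, since $|U\cup\{y\}|>m$. This leaves at most $(1-2^{-m})^r\,2^{|C_j|}$ choices for $G\cap C_j$, and there are $O(n^\sigma)$ choices for the tentacle $G\setminus C_j$. As $|\ff_j|\ge2^{|C_j|}$, we get $d_j(y)=e^{-\Omega(n)}$. Since $w\ge n^{-\sigma}$, these elements also contribute $O(w/n)$ in total.

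\medskip
Altogether, the product of the sizes is multiplied by at least
\[
\big(1+\Omega(w)\big)\big(1-O(w/n)\big)^{\ell-1}.
\]
As $0<w<3$, this exceeds $1$ for large $n$, contradicting extremality. Hence $\bb=\varnothing$ and $\hh_k\subset\ff_k$.
\end{proof}

\section{Conclusion}

Besides Theorem~\ref{thm:main}, the argument gives the growth rate
\[
\frac{s^*(n)}{s^*(n-1)}=2\Big(1+\frac\sigma n+O(n^{-2})\Big)
\]
and the degree of every element up to $O(n^{-2})$. Inequality~\eqref{eq:size} also shows that $\hh_k$ makes up a fraction $1-O(n^{-1})$ of $\ff_k$, as observed in~\cite{KN2}.

The precision of Lemma~\ref{lem:symm} matters for part 2 of the theorem. In~\cite{KN2} the sizes of the parts are read off from~\eqref{eq:asymptotics}. The product $\prod|A_{ij}|^{m_{ij}}$ is stationary at the optimal sizes, so that comparison alone determines them only up to $O(\sqrt n)$. Here the stated error $O(1)$ follows from~\eqref{eq:profile}.

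\end{document}
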